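# Exact Relaxation and Dephasing Rates of Interacting Two-Level Systems in an Alternating Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-level systems with a weak $1/R^3$ interaction in a field of amplitude $a$ and frequency $\omega$, starting from the many-body Schrödinger equation. The relaxation rates estimated by Burin and Polishchuk are proved to be upper bounds, up to logarithms, at all frequencies. In a strong-field domain we obtain the initial relaxation rate and the whole echo decay exactly, with numerical coefficients. The result shows that the predicted plateau of the dephasing rate is wrong. For $T\chi\ll a\le T\chi^{1/2}$, where $\chi$ is the dimensionless interaction, the largest dephasing rate is $\chi^{4/3+o(1)}T^{2/3}a^{1/3}$, which exceeds the plateau by a power of $\chi$.

## 1. Introduction

When phonons freeze out, two-level systems (TLS) in a glass can still exchange energy through their $1/R^3$ interaction. Burin and Kagan [2] estimated the resulting relaxation rate as $T\chi^3$. An alternating field sweeps pairs of TLS through resonance and speeds up the exchange [3]. Burin and Polishchuk [1] combined the two effects and gave the relaxation and dephasing rates in five frequency ranges (Table 1). Their method is a self-consistent count of resonances, and it leaves the numerical factors open.

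Later scaling theories treated undriven dipolar systems [4,5] and Landau–Zener transitions in driven localized systems with short-range interaction [6,7]. The rigorous results known to us give localization of a single driven particle [8], or slow dynamics for short-range interaction [9,10]. Ref. [10] names power-law interactions as an open extension. We know of no proof or correction of the driven rates of Ref. [1].

Here these rates are derived for the full quantum dynamics, uniformly in the sample size. No kinetic equation, classical noise or independence of pairs is assumed. The mechanism, flip-flops at level crossings, is that of Refs. [1,3]. The relation between spin flips and echo decay goes back to Refs. [11,12], and a product over pairs is a standard approximation for spin baths [13]. In our regime that product is proved.

Sect. 2 defines the model and states the results. Sect. 3 contains two inequalities for a single spin, and Sect. 4 applies them at arbitrary frequency. Sect. 5 derives the exact rates. The limits of the results are discussed in Sect. 6, and three operator calculations are placed in the Appendix.

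## 2. The model and the rates

As in Ref. [1], we retain the thermal TLS only. They occupy the sites of a cube in $\mathbb Z^3$, centered at the origin, of any side larger than $1/\chi$. The Hamiltonian at time $s$ is

$$H(s)=\sum_i(E_i+a\alpha_i\sin\omega s)S_i^z+\sum_{i<j}\left[U_{ij}S_i^zS_j^z+J_{ij}(S_i^+S_j^-+S_i^-S_j^+)\right],\tag{1}$$

with $U_{ij}=Uu_{ij}/R_{ij}^3$ and $J_{ij}=Ug_{ij}/R_{ij}^3$.

All random parameters are independent. The $E_i$ are uniform in a band of width $T$. The variables $\alpha,u,g$ have fixed laws on $[-1,1]$; $u$ is symmetric, $\alpha$ is not constant, and $u,g$ are not identically zero. The density of states is $P=1/T$, and $\chi=PU\ll1$. (Ref. [1] includes a factor $4\pi$ in $\chi$.) The disorder average is $\mathbb E$.

The band is taken at infinite temperature, a state that the driven evolution preserves. Thus $\langle A\rangle={\rm Tr}A/{\rm Tr}1$ and $\|A\|^2=\langle A^\dagger A\rangle$. The operator norm is $\|A\|_\infty$. With $\sigma_k=2S_k^z$, relaxation is measured by

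$$p_k(t_1,t_2)=1-\langle\sigma_k(t_2)\sigma_k(t_1)\rangle=\tfrac12\|\sigma_k(t_2)-\sigma_k(t_1)\|^2,\qquad p(t)=p_0(0,t).$$

Dephasing is measured by the Hahn echo of the central spin,

$$\mathcal E(t)=2e^{i\varphi}\langle\mathcal V^\dagger S_0^-\mathcal VS_0^-\rangle,\qquad \mathcal V=\mathcal U(t,t/2)\,2S_0^x\,\mathcal U(t/2,0).$$

Here $\mathcal U$ is the propagator, and $\varphi$ is chosen so that $\mathcal E=1$ for an isolated spin. Let $\tau_1$ be the first time at which $\mathbb Ep$ reaches a fixed small constant $p_*$. Let $\tau_2$ be the first time at which ${\rm Re}\,\mathbb E\mathcal E=1/e$.

We set $\hbar=k_B=U=1$, so the unit of energy is $T\chi$. We write $\ell=\ln(1/\chi)$ and $v=\sqrt{a\omega}$. Constants $C$ do not depend on $\chi,a,\omega,t$ or the sample size, and $\chi$ is always sufficiently small.

**Theorem 1.** *Let $1\le t\le\chi^{-2}$ and $M=1+\min(a\omega t,\,a,\,a/\omega)$. For all $a,\omega>0$ and $t'\le t$,*

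$$\mathbb Ep(t')\le C\ell^3\chi\sqrt{tM},\qquad \mathbb E|1-\mathcal E(t')|\le C\ell^4\chi t\sqrt{tM}.\tag{2}$$

For $a\le T$, and with the units restored, the first inequality gives

$$\tau_1^{-1}\le C\ell^6\max\left\{T\chi^3,\ \min\left[\chi(a\omega)^{1/2},\ a\chi^2,\ (a/\omega)T\chi^3\right]\right\}.\tag{3}$$

Apart from the logarithm, this is the whole relaxation column of Table 1.

For the exact results, fix $0<\delta<1/6$ and assume

$$\chi^{1/3-\delta}\le v\le\chi^\delta,\tag{4}$$

that is, $T\chi^{4/3}\ll\sqrt{a\omega}\ll T\chi$. Primes below denote independent copies.

**Theorem 2.** *Assume (4) and*

$$\chi^{-\delta}v^{-2}\le t\le\min\left(\chi^\delta/\omega,\ 1/(\chi v)\right).\tag{5}$$

*Then, with $x=\chi vt$,*

$$|\mathbb Ep(t)-\Gamma t|\le Cx\left(x^{1/3}+\chi^{\delta/30}\right),\qquad \Gamma=\frac{4\sqrt2\,\pi^2}{3}\,\mathbb E|g|\;\mathbb E|\alpha-\alpha'|^{1/2}\;\chi\sqrt{a\omega}.\tag{6}$$

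If also $\omega\le a\chi^{2+2\delta}$, condition (5) allows $x$ up to 1. Earlier times are covered by (2), so $\tau_1=(p_*/\Gamma)\,[1+O(p_*^{1/3})+o(1)]$.

**Theorem 3.** *Assume (4) and $\omega\le\chi^{2\delta}(\chi v)^{1/2}$. Put*

$$\Lambda^2=\frac{\pi^2}{24}\,\mathbb E|u-u'|\;T\chi\,\Gamma .\tag{7}$$

*As $\chi\to0$, uniformly for bounded $\Lambda t$,*

$$\mathbb E\mathcal E(t)=e^{-\Lambda^2t^2}+o(1).\tag{8}$$

*In particular $\tau_2^{-1}\simeq\Lambda\propto\chi(a\omega T^2)^{1/4}$.*

The frequency condition in Theorem 3 means $\omega\ll\omega_c=\chi^{4/3}T^{2/3}a^{1/3}$. It extends far into the third row of Table 1.

**Corollary.** *Let $a=T\chi^{1-\nu}$ with fixed $0<\nu\le1/2$. Then*

$$\sup_\omega\tau_2^{-1}=\chi^{4/3+o(1)}T^{2/3}a^{1/3}.\tag{9}$$

*This exceeds the plateau $(aT)^{1/2}\chi^{3/2}$ of Ref. [1] by the factor $(T/a\chi)^{1/6}\chi^{o(1)}$.*

**Table 1.** The estimates of Ref. [1] for $T\chi<a<T$. The upper bound (3) is proved in every row.

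| Frequency range | $\tau_1^{-1}$ in [1] | $\tau_2^{-1}$ in [1] | Further results in the domain (4) |
|---|---|---|---|
| $\omega<(T\chi^2)^2/a$ | $T\chi^3$ | $T\chi^2$ | |
| $(T\chi^2)^2/a<\omega<a\chi^2$ | $(a\omega)^{1/2}\chi$ | $(a\omega T^2)^{1/4}\chi$ | both proved, with coefficients (6), (7) |
| $a\chi^2<\omega<T\chi$ | $a\chi^2$ | $(aT)^{1/2}\chi^{3/2}$ | dephasing entry false; (7) holds for $\omega\ll\omega_c$ |
| $T\chi<\omega<a$ | $(a/\omega)T\chi^3$ | $(a/\omega)^{1/2}T\chi^2$ | |
| $a<\omega<T$ | $T\chi^3$ | $T\chi^2$ | |

## 3. Stability of a single spin

We use Duhamel's inequality throughout: two propagators differ in $\|\cdot\|$ by at most the time integral of the norm of the difference of their Hamiltonians.

When a given spin $k$ is examined, we may delete its couplings longer than $\chi^{-4}$. The deleted terms are mutually orthogonal and have total norm $O(\chi^6)$. For times up to $\chi^{-2}$ the propagator therefore changes by $O(\chi^4)$. After the deletion,

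$$\sum_j(|U_{kj}|+|J_{kj}|)\le w/4,$$

where $w$ is a sufficiently large multiple of $\ell$, adjusted so that $T/w$ is an integer. Sums over the partners of $k$ are understood with this cutoff.

Divide the band into cells of width $w$ and write $E_i=\bar E_i+e_i$. The cell center $\bar E_i$ and the offset $e_i$ are independent, and $e_i$ is uniform on $[-w/2,w/2]$.

The next two lemmas concern the Hamiltonian (1) with any sites or couplings deleted, and with one-spin terms $[\varepsilon_i(s)+\lambda_i(s)]S_i^z$. Here $\varepsilon_i(s)={\rm const}_i+a\alpha_i\sin\omega s$ are reference levels, and $\lambda_i$ are arbitrary piecewise continuous fields with $|\lambda_i|\le w$. For a spin $k$ and an interval $[t_1,t_2]$ of length at most $\chi^{-2}$, define

$$\gamma_j=w+i(\varepsilon_j-\varepsilon_k),\qquad \dot y_j=-iJ_{kj}-\gamma_jy_j,\qquad y_j(t_1)=0,$$

$$\Phi_j=|y_j(t_2)|^2+w\int_{t_1}^{t_2}|y_j|^2ds .$$

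Up to a constant, $\Phi_j$ is the golden-rule probability of a flip-flop for a Lorentzian line of width $w$.

**Lemma 1.** *Add a term $eS_k^z$ to the Hamiltonian, and let $\mathbb E_e$ be the uniform average over $|e|\le w/2$. Then*

$$\mathbb E_e\,p_k(t_1,t_2)\le C\Big(\sum_j\Phi_j+\chi^8\Big).\tag{10}$$

**Lemma 2.** *Deleting the flip-flop couplings of $k$ to a set $\mathcal J$ changes the propagator by at most*

$$C\sum_{j\in\mathcal J}\Big(|y_j(t_2)|+w\int_{t_1}^{t_2}|y_j|\,ds\Big)+C\chi^4.\tag{11}$$

Both are proved in the Appendix. Lemma 2 is a first-order Schrieffer–Wolff estimate. Lemma 1 is stronger at long times, because probabilities rather than amplitudes are added, whatever the other spins do. Its proof is a matrix form of the trace formula of nonlinear Fourier analysis [14]. Averaging over a parameter to control an evolution equation has also been used by Denisov [15].

Integration by parts gives

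$$\frac{y_j(s)}{-iJ_{kj}}=\frac1{\gamma_j(s)}-\frac{e^{-\int_{t_1}^s\gamma_j}}{\gamma_j(t_1)}+\int_{t_1}^se^{-\int_{s'}^s\gamma_j}\,\frac{\dot\gamma_j(s')}{\gamma_j(s')^2}\,ds'.\tag{12}$$

If $a\omega\le1$, then $|\gamma_j(s)|\le|\gamma_j(s')|(1+w|s-s'|)$, and hence

$$|y_j(s)|\le C|J_{kj}|/|\gamma_j(s)|.\tag{13}$$

## 4. Bounds at arbitrary frequency

We prove Theorem 1. In the reference levels use $\bar E_k$ for the spin $k$ and the true $E_j$ for the others. The difference $D=E_j-\bar E_k$ has density at most $\chi$, on an interval of length $1/\chi$. We claim that on any time interval of length at most $t$,

$$\mathbb E\,\Phi_j^{1/2}\le C\ell^{3/2}\chi|J_{kj}|\sqrt{tM},\tag{14}$$

where only $E_j$ is averaged.

*The case $\omega\le1$.* The values of $D$ for which $\varepsilon_j-\varepsilon_k$ vanishes at some time form an interval of length at most $4M$. Let $d$ be the distance from $D$ to that interval.

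Plancherel's theorem gives $\int|y_j(s)|^2dD\le\pi J_{kj}^2/w$, so $\int\Phi_j\,dD\le2\pi J_{kj}^2t$. By the Cauchy–Schwarz inequality, the region $d\le wM$ contributes at most $C\chi|J_{kj}|\sqrt{wMt}$.

For $d>wM$, Eq. (12) and $a\omega\le M$ give $|y_j|\le C|J_{kj}|/d$. This region contributes at most $C\chi\ell|J_{kj}|\sqrt{wt}$.

*The case $\omega>1$.* Expand the oscillating phase in Bessel functions $\mathsf J_n(z)$, with $z=a(\alpha_j-\alpha_k)/\omega$. This gives

$$|y_j|\le2|J_{kj}|\sum_n\frac{|\mathsf J_n(z)|}{|w+i(D+n\omega)|}.$$

Each inverse denominator has mean at most $C\chi\ell$. The identities $\sum\mathsf J_n^2=1$ and $\sum n^2\mathsf J_n^2=z^2/2$ imply $\sum|\mathsf J_n|\le C\sqrt{1+|z|}$. This proves (14).

Lemma 1, Jensen's inequality and $\sum_j|J_{kj}|\le C\ell$ now give

$$\mathbb E\|\sigma_k(t_2)-\sigma_k(t_1)\|\le C\ell^{5/2}\chi\sqrt{tM},\qquad 0\le t_2-t_1\le t .\tag{15}$$

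The first bound in (2) follows.

For the echo, delete the flip-flop couplings of spin 0. By (11) and (14), the mean error is at most $C\ell^{7/2}\chi t\sqrt{tM}$. Now $S_0^z$ is conserved between pulses, and

$$\mathcal E=\langle\mathcal U_+^\dagger\mathcal U_-\rangle,\qquad H_\pm(s)=H_{\rm bath}(s)\pm\tfrac14f(s)\sum_kU_{0k}\sigma_k .\tag{16}$$

Here $\mathcal U_\pm$ is generated by $H_\pm$, the bath consists of all spins except 0, and $f$ equals $1$ on the first half of the echo interval and $-1$ on the second.

Interpolate linearly between $H_+$ and $H_-$. Since $\int f=0$, the derivative of the propagator has norm at most $C\sum_k|U_{0k}|\int\|\sigma_k(s)-\sigma_k(0)\|ds$. Eq. (15) holds along the interpolation, because the added fields can be included in $\lambda_i$. This proves the second bound in (2). ∎

## 5. Relaxation and dephasing in a strong field

Assume (4) and (5). Put

$$\eta=\chi^{\delta/10},\qquad s_0=\eta^{-8}v^{-2},\qquad x=\chi vt .$$

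Then $s_0\le\eta^2t$, $v^2t\ge\eta^{-10}$ and $\omega t\le\eta^{10}$.

We call $(\bar E_i,\alpha_i,g_{ij})$ the *coarse data*. From now on $\varepsilon_i=\bar E_i+a\alpha_i\sin\omega s$, and $\mathbb E_e$ averages over the offsets $e_i$. All classes of pairs and spins introduced below depend on the coarse data only. They therefore do not interfere with Lemma 1.

### 5.1 Level crossings

A pair $(k,j)$ *crosses* if $\varepsilon_j-\varepsilon_k$ vanishes at a time $t_c\in[0,t]$. At fixed $\bar E_k,\alpha_k,\alpha_j$, the probability that $t_c$ lies in a given interval of length $\tau$ is at most $\chi(v^2|\alpha_k-\alpha_j|\tau+w)$. After averaging over $\bar E_k$ it equals

$$\chi v^2|\alpha_k-\alpha_j|\,\tau\,[1+O(\eta^{10})]+O(\chi w).\tag{17}$$

The relative error comes from $\cos\omega s\neq1$ and from the band edges.

Choose $\epsilon\in[\eta^{1/3},1]$. Call a pair *strong* if $R_{kj}^{-3}\ge\epsilon v$. A strong crossing is *regular* if

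$$R_{kj}^{-3}\le v/\eta,\qquad|\alpha_k-\alpha_j|\ge\eta,\qquad s_0\le t_c\le t-s_0 .$$

Its *window* is $[t_-,t_+]=[t_c-s_0,t_c+s_0]$.

A spin has at most $C/(\epsilon v)$ strong partners. Given its own coarse data, their crossings are independent. The number $N_k$ of strong crossings of spin $k$, and the number $N_k^{\rm irr}$ of irregular ones, therefore satisfy

$$\mathbb EN_k\le Cx/\epsilon,\qquad \mathbb EN_k(N_k-1)\le C(x/\epsilon)^2,\qquad \mathbb EN_k^{\rm irr}\le C\eta x/\epsilon .\tag{18}$$

By (13), on every subinterval of $[0,t]$ we have $\Phi_j\le C\bar\Phi_j$, where $\bar\Phi_j=wJ_{kj}^2\int_0^t|\gamma_j|^{-2}ds$. Define

$$\Psi_k=\sum_j\min(1,\bar\Phi_j),$$

omitting the partners that have a strong crossing with $k$.

For any partner, $\mathbb E\bar\Phi_j\le C\chi tJ_{kj}^2$. The pairs that are not strong thus contribute at most $C\epsilon x$ to $\mathbb E\Psi_k$.

If a strong pair does not cross and its smallest detuning is $d$, then $\bar\Phi_j^{1/2}\le|J_{kj}|\sqrt{wt}/\max(d,w)$. These pairs contribute at most $C\ell^{5/2}\chi\sqrt t\le C\eta x$. Hence

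$$\mathbb E\Psi_k\le C\epsilon x .\tag{19}$$

This also holds conditionally on a given strong crossing of $k$.

On an interval outside the window of a regular crossing, the crossing partner has

$$\Phi_j\le\frac{CwJ_{kj}^2}{(\eta v^2)^2s_0}\le Cw\eta^4 .$$

Lemma 1 and $p_k\le2$ now give two conservation bounds:

$$\mathbb E_ep_k\le C(\Psi_k+\chi^8)\quad\text{if }N_k=0,\tag{20}$$

$$\mathbb E_ep_k\le C(\Psi_k+w\eta^4)\quad\text{outside the window, if }N_k=1\text{ and }N_k^{\rm irr}=0.\tag{21}$$

Taking $\epsilon=1$ in (18)–(20) also yields

$$\mathbb Ep_k\le Cx .\tag{22}$$

Eqs. (20)–(22) remain valid with additional fields of modulus at most 1 that do not depend on the offsets.

### 5.2 A single crossing

For a pair $(k,j)$ and a function $A(\sigma_k,\sigma_j)$, set

$$q=1-\exp\Big(-\frac{2\pi J_{kj}^2}{v^2|\alpha_k-\alpha_j|}\Big),\qquad \mathcal LA=(1-q)A(\sigma_k,\sigma_j)+qA(\sigma_j,\sigma_k).$$

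**Lemma 3.** *Let $(k,j)$ have a regular crossing, and let $\mathcal U$ be the many-body propagator over its window. For $|A|\le1$,*

$$\mathcal U^\dagger A\,\mathcal U=\mathcal LA+\Omega_A+r_A,\tag{23}$$

*where $\Omega_A$ anticommutes with $\sigma_k$ and $\|\Omega_A\|_\infty\le C$. Given the coarse data of the pair, the mean of $\sup_A\|r_A\|$ is at most $C\eta^2$. The same holds in the bath.*

*Proof.* Use Lemma 2 to delete the flip-flop couplings of $k$ and $j$ to all other spins. By (13) and $\mathbb E|\gamma|^{-1}\le C\chi\ell$, the mean error is at most $C\ell^3\chi s_0\ll\eta^2$.

The sum $\sigma_k+\sigma_j$ is now conserved, and (23) is trivial for parallel spins. For antiparallel spins the Hamiltonian is, up to a constant,

$$H_{\rm env}+\tfrac12(\varepsilon_k-\varepsilon_j+e_k-e_j+h)\tau^z+J_{kj}\tau^x,\qquad h=\sum_l(U_{kl}-U_{jl})S_l^z .$$

Here $\tau^{x,z}$ are Pauli matrices, $H_{\rm env}$ describes the remaining spins, and $\|h\|_\infty\le w$.

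Pass to the interaction picture with respect to $H_{\rm env}$ and replace $h(s)$ by $h(t_-)$. The bound (15) applies to $H_{\rm env}$ with $M\le3\eta^{-8}$. The mean error is therefore at most

$$C\ell^4\chi s_0^{3/2}\eta^{-4}=C\ell^4\eta^{-16}\chi v^{-3}\le C\ell^4\eta^{14}.$$

This step requires the lower limit in (4).

For each eigenvalue of $h(t_-)$ we now have a two-level problem. Its detuning vanishes at a time $t_*$ with $|t_*-t_c|\le Cw/(\eta v^2)\ll s_0$. Let $s_1=\eta^{-4}/v$, which is also much smaller than $s_0$.

For $|s-t_*|>s_1$, the mixing angle of the instantaneous eigenstates is monotone and is at most $C|J_{kj}|/(\eta v^2s_1)\le C\eta^2$. The nonadiabatic coupling is proportional to the derivative of this angle. The transition amplitude accumulated in this region is thus $O(\eta^2)$. The same estimate holds for an infinite linear sweep.

For $|s-t_*|\le s_1$, linearizing the detuning costs at most $Ca\omega^2s_1^3\le C\eta^{18}$, because $\omega\le\eta^{20}v^2$ by (5). The slope has modulus $v^2|\alpha_k-\alpha_j|[1+O(\eta^{20})]$.

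The Landau–Zener formula [16] gives the transition probability $q+O(\eta^2)$, uniformly in $h$. The part of the evolved $A$ that is diagonal in $\tau^z$ is then $\mathcal LA+O(\eta^2)$. The off-diagonal part is $\Omega_A$. ∎

### 5.3 Relaxation rate

We prove Theorem 2 by distinguishing the values of $N_0$.

Realizations with $N_0=0$ contribute at most $C\epsilon x$ to $\mathbb Ep$, by (19) and (20). Those with $N_0\ge2$ or an irregular crossing contribute at most $C(x^2/\epsilon^2+\eta x/\epsilon)$, by (18).

For a single regular crossing,

$$|p(t)-p_0(t_-,t_+)|\le\|\sigma_0(t)-\sigma_0(t_+)\|+\|\sigma_0(t_-)-\sigma_0(0)\|.$$

By (19) and (21), the right side has conditional mean at most $C(\sqrt{\epsilon x}+\eta)$. Lemma 3 with $A=\sigma_0$ gives $p_0(t_-,t_+)=q$, with conditional mean error $O(\eta^2)$. Therefore

$$\mathbb Ep(t)=\sum_j\mathbb E[q;\ (0,j)\text{ regular}]+O\Big(\epsilon x+\frac{x^2}{\epsilon^2}+\frac x\epsilon\big(\sqrt{\epsilon x}+\eta\big)\Big).\tag{24}$$

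Evaluate the sum with (17). Restoring the irregular crossings and dropping the term $O(\chi w)$ costs $O(\eta x/\epsilon)$. Restoring the pairs that are not strong costs $O(\epsilon x)$, since $q\le2\pi J_{0j}^2/(v^2|\alpha_0-\alpha_j|)$.

The summand is monotone in the distance, so comparison with an integral gives

$$\sum_{j\ne0}\big(1-e^{-c/R_{0j}^6}\big)=\frac{4\pi}3\sqrt{\pi c}+O(1+c^{1/3}).$$

The finite size of the cube affects only pairs that are not strong. Insert $c=2\pi g^2/(v^2|\alpha-\alpha'|)$, multiply by $\chi v^2|\alpha-\alpha'|t$, and average. The remainder is $O(xv^{1/3})\le C\eta x$, and we obtain

$$\sum_j\mathbb E[q;\ (0,j)\text{ regular}]=\Gamma t+O(\epsilon x+\eta x/\epsilon).\tag{25}$$

The choice $\epsilon=\max(x,\eta)^{1/3}$ proves (6). ∎

### 5.4 Echo decay

We prove Theorem 3. For $t\le\chi^{-\delta}v^{-2}$, Theorem 1 gives $\mathbb E|1-\mathcal E|\le C\ell^4\chi^\delta$, and also $\Lambda t\to0$. For larger $t$ with $\Lambda t$ bounded, condition (5) holds, $tx\le C$, and $x\le C\chi^{1/2}$. We take $\epsilon=\ell^{-2}$.

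By (11) and (13), deleting the flip-flop couplings of spin 0 costs at most $C\ell^3\chi t\to0$. We may thus start from (16). Crossings now refer to pairs in the bath.

**Step 1: only crossing spins matter.** Let $\mathcal B$ be the ball $|k|^3\le t/\epsilon$. Let $\mathcal K$ be the set of spins in $\mathcal B$ that have a strong crossing. We switch off the couplings $U_{0k}$ with $k\notin\mathcal K$ one at a time, as in Lindeberg's replacement method.

The Appendix shows that

$$\mathbb E_e\Big|\frac{\partial\mathcal E}{\partial U_{0k}}\Big|\le Ct\,\bar p_k,\qquad \mathbb E_e\Big|\frac{\partial^2\mathcal E}{\partial U_{0k}^2}\Big|\le Ct^2\bar p_k,\tag{26}$$

where $\bar p_k$ is any bound on $\mathbb E_ep_k(0,s)$, $s\le t$, for both $H_+$ and $H_-$.

For $k\in\mathcal B\setminus\mathcal K$, use the first inequality with (19) and (20). The total change of $\mathbb E\mathcal E$ is at most $C\ell\epsilon tx$.

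For $k\notin\mathcal B$, the linear term in $U_{0k}$ averages to zero by symmetry. The second inequality and (22) bound the total change by

$$Ct^2x\sum_{k\notin\mathcal B}|k|^{-6}\le C\epsilon tx .$$

Both changes tend to zero.

**Step 2: the remaining crossings are isolated.** With probability $1-o(1)$, the coarse data have three properties.

1. $|\mathcal K|\le\ell^5$, $\ t\sum_{k\in\mathcal K}|k|^{-3}\le\ell^4$, and $\Psi_k\le\eta^2$ for all $k\in\mathcal K$.
2. $\mathcal K$ is a union of disjoint pairs with regular crossings, and its members have no other strong crossings.
3. The windows of different pairs are disjoint.

Property 1 follows from Markov's inequality. By (18) and (19), the means of $|\mathcal K|$, $t\sum_{\mathcal K}|k|^{-3}$ and $\sum_{\mathcal K}\Psi_k$ are $O(\ell^4)$, $O(\ell^3)$ and $O(\ell^4\epsilon x)$.

For property 2, the mean numbers of spins with an irregular crossing, a second crossing, or a partner outside $\mathcal B$ are $O(\ell^4\eta)$, $O(\ell^4x/\epsilon)$ and $O(\ell^4(vt)^{-1/3})$. The last estimate uses the ratio of the largest size of a strong pair to the radius of $\mathcal B$.

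For property 3, disjoint pairs are independent, so the mean number of overlaps is $O(\ell^8s_0/t)$.

We restrict attention to such data. By (21), every $k\in\mathcal K$ obeys

$$\mathbb E_e\|\sigma_k(s)-\sigma_k(s')\|\le C\eta\tag{27}$$

whenever $[s',s]$ avoids its window.

**Step 3: the probe acts as two kicks.** Let $t_k$ be the crossing time of $k$, and let $\mathcal U$ be the bath propagator over $[0,t]$. Define

$$\beta(s)=\int_0^sf=\min(s,t-s),\qquad \Theta=\tfrac14\sum_{k\in\mathcal K}U_{0k}\,\beta(t_k)\,\sigma_k .$$

Let $\mathcal U_\pm^\mu$ be the propagators with all $U_{0k}$ multiplied by $\mu\in[0,1]$. The $\mu$-derivative of $e^{\pm i(1-\mu)\Theta}\,\mathcal U_\pm^\mu\,e^{\mp i(1-\mu)\Theta}$ has norm at most

$$\frac14\sum_{k\in\mathcal K}|U_{0k}|\Big(\int_0^{t_k}\|\sigma_k(s)-\sigma_k(0)\|ds+\int_{t_k}^t\|\sigma_k(s)-\sigma_k(t)\|ds\Big).$$

Here we used $\int_0^{t_k}f=-\int_{t_k}^tf=\beta(t_k)$. By (27) and property 1, the mean of this expression is $O(\ell^4\eta)$. Up to an error with vanishing mean, therefore,

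$$\mathcal E=\langle\mathcal U^\dagger e^{-2i\Theta}\,\mathcal U\,e^{2i\Theta}\rangle .\tag{28}$$

**Step 4: factorization.** Number the pairs $m=1,\dots,n$ in order of their crossing times. Write $e^{-2i\Theta}=\prod_mA_m$, where $A_m$ is the factor belonging to pair $m$. Put

$$B=\prod_mA_m^\dagger,\qquad O_m=\prod_{m'\le m}A_{m'}\prod_{m'>m}\mathcal LA_{m'} .$$

Eq. (28) is $\langle O_n(t)B\rangle$. We evolve backwards in time.

Between windows, (27) shows that $O_m$ is constant up to a mean error $O(n\eta)$. Within window $m$ the same is true of all factors except $A_m$. By Lemma 3, that factor becomes $\mathcal LA_m+\Omega_{A_m}$.

Let $k$ be the member of pair $m$ singled out in Lemma 3. The term containing $\Omega_{A_m}$ anticommutes with $\sigma_k(t_-)$. By (27), $\sigma_k(t_-)$ is within $O(\eta)$ of $\sigma_k(0)$ in mean, and $\sigma_k(0)$ commutes with $B$. This term therefore contributes $O(\eta)$ to the trace.

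Each window thus replaces $O_m$ by $O_{m-1}$. The total mean error is $O(\ell^{10}\eta)$. The final trace $\langle O_0B\rangle$ factorizes over the pairs, and a direct evaluation gives

$$\mathcal E=\prod_{\rm pairs}(1-z_{kj})+o(1),\qquad z_{kj}=q\,\sin^2\frac{\beta(t_c)(U_{0k}-U_{0j})}2,\tag{29}$$

with the error understood after averaging.

**Step 5: disorder average.** Extend $z_{kj}$ to all strong pairs in $\mathcal B$, setting it to zero unless the pair has a regular crossing. Let $I_{kj}$ be conditionally independent indicators with means $z_{kj}$. Then $\mathbb E\prod(1-z_{kj})$ is the probability that all of them vanish.

Each indicator is independent of the family belonging to the pairs disjoint from it. In this situation, Theorem 1 of Ref. [17] states that

$$\Big|{\rm Prob}\Big(\sum I=0\Big)-e^{-\sum\mathbb EI}\Big|\le b_1+b_2 .$$

Here $b_1$ sums $\mathbb EI\,\mathbb EI'$ over pairs sharing a site, and $b_2$ sums $\mathbb E(II')$ over distinct such pairs. By (18), both are $O(\ell^4x/\epsilon)\to0$.

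It remains to compute $\sum\mathbb Ez_{kj}$. The $u_{0k}$ are independent of the crossing data. At fixed $j-k$ and $\beta\le t/2$,

$$\sum_k\mathbb E\sin^2\frac{\beta(U_{0k}-U_{0j})}2=\int d^3R\;\mathbb E\sin^2\frac{\beta(u-u')}{2R^3}+o(t)=\frac{\pi^2}3\,\beta\,\mathbb E|u-u'|+o(t).$$

To justify the first equality, note that the regions $R^3<\epsilon t$ and $R^3>t/\epsilon$ contribute $O(\epsilon t)$. In between, the argument of the sine is $O(1/\epsilon)$, while the lattice spacing and the pair size are smaller than $R$ by a power of $\chi$.

By (17) and (25), the crossings weighted with $q$ occur at the uniform rate $\Gamma$, with error $o(x)$ in the integral of $\beta/t$. Each pair is counted twice, so

$$\sum\mathbb Ez_{kj}=\frac\Gamma2\,\frac{\pi^2}3\,\mathbb E|u-u'|\int_0^t\beta(s)\,ds+o(1)=\Lambda^2t^2+o(1).$$

This proves (8). ∎

### 5.5 The largest dephasing rate

In our units the Corollary concerns $a=\chi^{-\nu}$. Since $M\le2a$, Theorem 1 gives

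$$\tau_2^{-1}\le C\ell^{8/3}\chi^{2/3}a^{1/3}$$

at every frequency.

Conversely, take $\omega=\chi^{2/3+8\delta/3}a^{1/3}$, so that $v=\chi^{1/3+4\delta/3}a^{2/3}$. For $\delta<2\nu/7$, the hypotheses of Theorem 3 hold. It gives $\tau_2^{-1}\asymp\chi^{2/3+2\delta/3}a^{1/3}$. As $\delta$ is arbitrarily small, (9) follows. For small $\delta$ this frequency lies in the third row of Table 1. ∎

## 6. Discussion

The plateau in Ref. [1] comes from the relation $\tau_2^{-2}=T\chi/\tau_1$. That relation assumes that the fraction of flipped TLS grows as $t/\tau_1$. In the third row of Table 1 this assumption fails. Rare close pairs flip during the first sweep, and the initial slope $\Gamma$ in (6) exceeds the bound (3) on $\tau_1^{-1}$ by a factor $(\omega/a\chi^2)^{1/2}$, up to logarithms. The relaxation is therefore far from exponential. For $\omega\ll\omega_c$ the echo has already decayed during the first sweep, so the initial slope determines $\tau_2$.

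Eqs. (6)–(8) contain no adjustable factor. They predict a Gaussian echo whose rate grows as the fourth root of the sweep rate and as $T^{1/2}$. The direct phase $\varphi$ imposed on the probe by the field must be compensated in such a measurement.

Several questions remain open. Outside the domain (4) we have proved only upper bounds on the rates. For $\omega>\omega_c$, repeated crossings interfere. We expect the law $T\chi^2(a/\omega)^{1/2}$ of the fourth row to take over there, since it meets (7) in order of magnitude at $\omega_c$, but we have not proved this.

The results are asymptotic as $\chi\to0$, and the error terms have not been optimized for experimental values of $\chi$. They concern the model (1), which omits phonons, positional disorder and the broad distribution of tunneling amplitudes.

## 7. Appendix

Write $|y|^2=\sum_j|y_j|^2$, $Y=\sum_jy_jS_j^+$ and $H_0=\sum_i\varepsilon_iS_i^z$. Let $V$ consist of the terms of $H-H_0$ that do not involve spin $k$. Then

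$$[V,Y]=\sum_j\lambda_jy_jS_j^++\sum_{j\ne l}(U_{jl}y_j-2J_{jl}y_l)S_j^+S_l^z .$$

The operators on the right are mutually orthogonal, and $\sum_lR_{jl}^{-6}\le C$. Hence

$$\|[V,Y]\|\le Cw|y|.\tag{30}$$

The terms of $H-H_0$ that do involve $k$ have operator norm $O(w)$.

**Proof of Lemma 1.** With respect to spin $k$, the Hamiltonian has diagonal blocks $H_\uparrow,H_\downarrow$ and the lower off-diagonal block $b=\sum_jJ_{kj}S_j^+$. We have $\|b\|_\infty\le w/4$.

Add a complex number $z$ to $H_\uparrow$. Let $A_z$ and $K_z$ be the $\uparrow\uparrow$ and $\downarrow\uparrow$ blocks of the propagator, and let $N$ be their dimension. Define

$$\phi(z)=N^{-1}\ln\left|\det\left(e^{iz(t_2-t_1)}A_z\right)\right| .$$

For ${\rm Im}\,z\ge0$, the matrix in this formula is analytic and is a contraction. Indeed, the scalar factor converts amplification of the upper block into damping of the lower one.

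For real $z=e$, unitarity gives $A^\dagger A=1-K^\dagger K$ and $p_k=2\langle K^\dagger K\rangle$. Thus $-\phi(e)\ge p_k/4$. The Poisson inequality for the logarithm of a bounded analytic function reads

$$-\phi(iw)\ge\frac w\pi\int\frac{-\phi(e)\,de}{e^2+w^2}\ge\frac1{5\pi}\,\mathbb E_ep_k .\tag{31}$$

It remains to estimate the strongly damped evolution at $z=iw$. The ratio $Q=KA^{-1}$ obeys

$$\dot Q=-ib-i(H_\downarrow Q-QH_\uparrow)-wQ+iQb^\dagger Q,\qquad Q(t_1)=0 .$$

The Hamiltonian terms preserve the operator norm. At $\|Q\|_\infty=1/2$, the other terms change it at a rate at most $5w/16-w/2<0$. Hence $\|Q\|_\infty\le1/2$, and $A$ remains invertible.

From $i\dot A=(H_\uparrow+iw+b^\dagger Q)A$ we get $\phi(iw)=\int{\rm Im}\langle b^\dagger Q\rangle\,ds$. The equation for $Q$ gives

$$-{\rm Im}\langle b^\dagger Q\rangle=\frac12\frac d{ds}\|Q\|^2+w\|Q\|^2-{\rm Re}\,i\langle Q^\dagger Qb^\dagger Q\rangle\le\frac12\frac d{ds}\|Q\|^2+2w\|Q\|^2 .$$

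Therefore

$$-\phi(iw)\le\tfrac12\|Q(t_2)\|^2+2w\int\|Q\|^2ds .\tag{32}$$

The operator $Y$ solves the equation for $Q$ without the quadratic term and with the diagonal blocks taken from $H_0$. Put $Z=Q-Y$. By (30) and $\|Qb^\dagger Q\|\le w\|Q\|/8$,

$$\frac d{ds}\|Z\|\le-\frac w2\|Z\|+Cw|y| .$$

It follows that $\|Z(t_2)\|^2+w\int\|Z\|^2\le Cw\int|y|^2$. Since $\|Y\|\le|y|$, the right side of (32) is at most $C\sum_j\Phi_j$. Combining this with (31) and the cutoff error proves (10). ∎

**Proof of Lemma 2.** Restrict $Y$ to $j\in\mathcal J$ and set $G=S_k^-Y-S_k^+Y^\dagger$. Let $B$ be the deleted terms and $H'=H-B$. The equation for $y_j$ gives $\dot G+i[H_0,G]+iB=-wG$. Hence

$$\frac d{ds}\left[\mathcal U(t_2,s)(1+G)\,\mathcal U'(s,t_1)\right]=\mathcal U(t_2,s)\left(-wG+i[H'-H_0,G]+iBG\right)\mathcal U'(s,t_1).$$

By (30), the right side has norm at most $Cw|y|$. Integrate, using $G(t_1)=0$ and $|y|\le\sum_j|y_j|$. ∎

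**Proof of (26).** Let $\sigma=\sigma_k$, $\sigma_\pm(s)=\mathcal U_\pm(s)^\dagger\sigma\,\mathcal U_\pm(s)$ and $\mathcal W=\mathcal U_+^\dagger\mathcal U_-$. We have

$$\partial\mathcal U_\pm/\partial U_{0k}=\mp\tfrac i4\,\mathcal U_\pm\int f\sigma_\pm\,ds .$$

The first derivative of $\mathcal E$ is a sum of integrals of $f(s)\langle\mathcal WA\rangle$. The second is a sum of integrals of $f(s)f(s')\langle\mathcal WAB\rangle$ over a square or over the triangle $s'<s$. Here $A$ and $B$ are operators $\sigma_\pm$ at those times. Since $\int f=0$, we may subtract $\langle\mathcal W\sigma\rangle$ in the first case and $\langle\mathcal W\rangle$ in the second.

For Hermitian unitaries $A,B$ and $D=A-B$, one has $2D=AD^2+(D-ADA)$. Consequently

$$2|\langle\mathcal WD\rangle|\le\|D\|^2+\|[A,\mathcal W]\|\,\|D\| .$$

Replacing $\mathcal W$ by $\mathcal WA$ gives the same bound for $2|\langle\mathcal W(1-AB)\rangle|$. Finally,

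$$\|[A,\mathcal W]\|\le2\|A-\sigma\|+\|\sigma_+(t)-\sigma\|+\|\sigma_-(t)-\sigma\| .$$

Every subtracted trace is thus bounded by a constant times a sum of quantities $p_k(0,s)$ for the two evolutions. This proves (26). ∎
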